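\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Q}{\mathsf{Q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Difference operators and gradient lattice gases]
{Self-adjoint difference operators and gradient lattice gases in several
dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct interacting lattice gases that are both reversible and of
gradient type in every dimension $d\ge2$. With exponentially local rates this
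is possible for every interaction of finite range. With rates of finite range
it is possible for an explicit class of interactions, which includes models
with a phase transition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

Our aim is to decide whether an interacting lattice gas in two or more
dimensions can be reversible and of gradient type at the same time. The
operators in question act on functions of a configuration
$\eta\in\{0,1\}^{\Z^d}$ by
\begin{equation}\label{1.1}
D\varphi(\eta)=\sum_{i=1}^d\sum_{x\in\Z^d}c_{i,x}(\eta)
\bigl(\varphi(\eta^{x,x+e_i})-\varphi(\eta)\bigr),
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged, and the
rates $c_{i,x}$ are translates of positive functions $c_{i,0}$. The gas is
reversible if $D$ is self-adjoint with respect to
\begin{equation}\label{1.2}
(\varphi,\psi)=\sum_{\eta\text{ finite}}\varphi(\eta)\psi(\eta)W(\eta),
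\end{equation}
where $W=e^{-H}$ is the Gibbs weight of an interaction of finite range. It is
of gradient type if
\begin{equation}\label{1.3}
c_{i,x}(\eta)(\eta_x-\eta_{x+e_i})=h_{i,x}(\eta)-h_{i,x+e_i}(\eta)
\end{equation}
for the translates $h_{i,x}$ of some functions $h_{i,0}$. The usual definition
allows differences in all directions on the right, so the models built below
satisfy it as well. For a gradient gas the transport coefficients are static
averages, and the Gibbs measures stay invariant when a driving field is
applied; see \cite{KLS,KL,Sa,Sp}. Without this property one has to use the much
harder non-gradient method \cite{BFG,VY}.

For $d=1$ the problem is solved. Katz, Lebowitz and Spohn \cite{KLS} found
gradient rates for the Ising chain, and Nagahata \cite{Na} proved that gradient
rates of finite range exist for every interaction of finite range.

For $d\ge2$ the two requirements are much harder to reconcile; see
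\cite[Part II, Section 2.4]{Sp} and \cite[Section 3.3.5]{DC}. To our knowledge,
no reversible gradient operator \eqref{1.1} with positive rates was known whose
Gibbs measures are not product measures. The related examples that we know are
of other kinds. They have continuous spins \cite{Re}, or hard constraints and
moves of unbounded length \cite{LT}, or they are irreversible dynamics made of
local cycles \cite{DG}.

We show that such operators exist in every dimension. First, for \emph{every}
interaction of finite range, including the Ising model at any temperature, we
find gradient rates whose dependence on distant sites decays exponentially
(Theorem \ref{th5.1}). Their mobility at fugacity $z$ is exactly $z/(1+z)^2$.
Second, the rates can be chosen of \emph{finite range} if the partition
functions of a lattice segment, taken with all boundary conditions, have a
common complex zero. For a natural class of operators this condition is also
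necessary (Theorem \ref{th6.1}). Third, for each $d\ge2$ we give interactions
that satisfy the condition and have a phase transition (Theorem \ref{th6.6}).
This answers the existence question for rates of finite range.

The strategy has a parallel in the classification of discrete orthogonal polynomials
by Iliev and Xu \cite{IX}. On configurations of $N$ particles, \eqref{1.1} is a
second order difference operator in $dN$ variables of the type considered
there, and \eqref{1.3} makes the coordinates of the center of mass polynomial
eigenfunctions. In \cite{IX} the weight and the operator are unknowns of one
problem. Self-adjointness is written as a system of local identities,
elimination gives compatibility conditions, and the boundary conditions force a
common polynomial factor, after which the system can be solved. As there, we derive
compatibility conditions, but we eliminate the coefficients instead of the
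weight. A common factor then appears in the partition functions, and it indicates which weights
to try. To make the solutions positive we combine the description of dynamics
by flows, as in \cite{DG}, with a version of the splitting technique for Markov
chains \cite{Nu}.

Section \ref{se2} contains the compatibility conditions. In Section \ref{se3}
we define admissible operators and derive the common factor. Section \ref{se4}
prepares two constructions on a single line of the lattice. They are applied to
arbitrary interactions in Section \ref{se5}, and to rates of finite range in
Section \ref{se6}.

\section{Self-adjoint exchange operators}\label{se2}

We identify a configuration with its set of occupied sites, and we measure
distances in $\Z^d$ in the maximum norm. The translation $\tau_a$ acts on
functions so that $\tau_a\eta_x=\eta_{x+a}$, and $\|\cdot\|$ is the supremum
norm. A function is \emph{local} if it depends on finitely many sites. It is
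\emph{exponentially local} if for every $n$ it differs by at most $Ce^{-cn}$
from a function of the sites in $[-n,n]^d$, where $C,c>0$ are fixed. An identity
between such functions needs to be checked only on finite configurations.

An \emph{interaction} is a translation invariant real function $U$ on the
nonempty finite subsets of $\Z^d$, which vanishes on sets of diameter greater
than some integer $r\ge1$. For finite $\eta$ we put
$$
H(\eta)=\sum_{\emptyset\ne A\subset\eta}U(A),\qquad W(\eta)=e^{-H(\eta)}.
$$
The ratio $W(\eta')/W(\eta)$ makes sense whenever $\eta$ and $\eta'$ differ at
finitely many sites. We fix $\Gamma\ge1$ such that a change at one site
multiplies $W$ by a factor in $[\Gamma^{-1},\Gamma]$. For a finite set $\La$, a
subset $\xi\subset\La$ and a boundary condition $\zeta\subset\La^c$, let
$$
w_\La(\xi|\zeta)=\frac{W(\xi\cup\zeta)}{W(\zeta)},\qquad
Z_\La(z|\zeta)=\sum_{\xi\subset\La}z^{|\xi|}w_\La(\xi|\zeta),
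$$
and for $z>0$ let
$$
\langle F\rangle_\La^\zeta=\frac1{Z_\La(z|\zeta)}
\sum_{\xi\subset\La}z^{|\xi|}w_\La(\xi|\zeta)F(\xi\cup\zeta).
$$
A \emph{Gibbs measure} at fugacity $z$ is a probability measure that has these
averages as its conditional expectations.

Both self-adjointness and \eqref{1.3} concern one direction at a time. We
therefore fix $e=e_i$, drop the index $i$, and identify the line $\Z e$ with
$\Z$. Functions may still depend on sites off this line. The rates on parallel
lines are obtained by translation.

Let $x<y$ be sites of the line. A \emph{coefficient} of the jump from $x$ to $y$
is a bounded real function $b$ that vanishes unless $\eta_x=1$ and $\eta_y=0$.
Its \emph{current} is
\begin{equation}\label{2.1}
j_{x,y}[b](\eta)=b(\eta)-\frac{W(\eta^{x,y})}{W(\eta)}\,b(\eta^{x,y}).
\end{equation}
Thus $Wj_{x,y}[b]$ is the divergence, outflow minus inflow, of the flow that
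sends the amount $W(\eta)b(\eta)$ from $\eta$ to $\eta^{x,y}$. If $x,y\in\La$,
the substitution $\eta\mapsto\eta^{x,y}$ gives
\begin{equation}\label{2.2}
\bigl\langle\varphi\,j_{x,y}[b]\bigr\rangle_\La^\zeta
=\bigl\langle b\,(\varphi-\varphi^{x,y})\bigr\rangle_\La^\zeta,
\qquad\text{where }\varphi^{x,y}(\eta)=\varphi(\eta^{x,y}).
\end{equation}
The same identity then holds for every Gibbs measure.

\begin{Proposition}\label{pr2.1}
Put $\beta_x=c_x\eta_x(1-\eta_{x+1})$. The operator $D$ is self-adjoint with
respect to \eqref{1.2} if and only if, in each direction,
$$
c_x(\eta)(\eta_x-\eta_{x+1})=j_{x,x+1}[\beta_x](\eta).
$$
\end{Proposition}

\begin{proof}
Testing on indicator functions shows that self-adjointness means
$W(\eta)c_x(\eta)=W(\eta^{x,x+1})c_x(\eta^{x,x+1})$ whenever
$\eta_x\ne\eta_{x+1}$. By \eqref{2.1} this is the stated identity.
\end{proof}

A self-adjoint operator is thus determined by a free coefficient $\beta_0$ in
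each direction. We write $j_x=j_{x,x+1}[\beta_x]$, so that \eqref{1.3} reads
\begin{equation}\label{2.3}
j_x=h_x-h_{x+1},\qquad h_x=\tau_xh_0.
\end{equation}
We say that the rates are \emph{positive} if $\beta_0$ is bounded below by a
positive constant on $\{\eta_0=1,\ \eta_1=0\}$. The rates of the reverse jumps
are then bounded below too.

The next proposition eliminates the coefficients from equations such as
\eqref{2.3}.

\begin{Proposition}[Compatibility conditions]\label{pr2.2}
Let $\La$ be a finite subset of the line and let $F$ be a local function. There
are local coefficients $b_{x,y}$ with
\begin{equation}\label{2.4}
F=\sum_{x,y\in\La,\ x<y}j_{x,y}[b_{x,y}]
\end{equation}
if and only if
\begin{equation}\label{2.5}
\langle F\rangle_\La^\zeta=0\qquad\text{for all $z>0$ and all $\zeta$.}
\end{equation}
In that case one can arrange that $\|b_{x,y}\|\le(2\Gamma)^{|\La|}\|F\|$.
\end{Proposition}

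\begin{proof}
Necessity is \eqref{2.2} with $\varphi=1$. Conversely, comparing the
coefficients of $z^N$ in \eqref{2.5} gives
$$
\sum_{|\xi|=N}w_\La(\xi|\zeta)F(\xi\cup\zeta)=0 .
$$
The $N$-element subsets of $\La$ form a connected graph under exchanges. Fix a
spanning tree, independent of $\zeta$. Across each edge of the tree, send from
one side to the other the sum of $w_\La F$ over the first side. This flow has
divergence $w_\La F$. Orient each edge so that the particle moves to the right,
and divide the signed flow by the value of $w_\La$ at the initial vertex. This
defines local coefficients satisfying \eqref{2.4}. Each of their values is a sum
of at most $2^{|\La|}$ terms bounded by $\Gamma^{|\La|}\|F\|$.
\end{proof}

\section{Admissible operators and partition functions}\label{se3}

By Proposition \ref{pr2.2}, equation \eqref{2.3} forces $h_x$ and $h_{x+1}$ to
have the same average on every segment containing $x$ and $x+1$, whatever the
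boundary condition. We single out the solutions for which this average does not
depend on the boundary condition at all. The symmetric simple exclusion process,
where $U=0$ and $h_x=\eta_x$, is the simplest of them.

\begin{Definition}\label{de3.1}
A self-adjoint operator is \emph{admissible} in the direction $e$ if
\eqref{2.3} holds with local $\beta_0$ and $h_0$, and there is a segment $I$ of
the line such that
$$
P(z)=\langle h_0\rangle_I^\zeta
$$
is independent of $\zeta$ for every $z>0$.
\end{Definition}

By conditioning, $h_0$ then has the average $P(z)$ on every larger segment and
under every Gibbs measure.

\begin{Theorem}\label{th3.2}
Let $D$ be admissible in the direction $e$, with positive rates. Then every
Gibbs measure $\nu$ at fugacity $z$ satisfies
\begin{equation}\label{3.1}
\nu(\beta_x)=zP'(z),
\end{equation}
and the polynomials $Z_I(\,\cdot\,|\zeta)$, for all $\zeta$, have a common
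complex zero.
\end{Theorem}

\begin{proof}
Choose $n\ge1$ with $I\subset[-n,n]$, and take averages on $[-3n,3n]$ with an
arbitrary boundary condition. Let $N_-$ and $N_+$ count the particles in
$[-3n,0]$ and in $[1,3n]$. Differentiation in $z$ gives
$$
zP'(z)=\operatorname{Cov}(h_0,N_-)+\operatorname{Cov}(h_0,N_+).
$$
In the first term write $h_0=h_{n+1}+j_0+\dots+j_n$. Conditioning on the sites
outside $n+1+I$ shows that $\operatorname{Cov}(h_{n+1},N_-)=0$. By \eqref{2.2},
among the currents only $j_0$ contributes, and it contributes
$\langle\beta_0\rangle$. In the second term write
$h_0=h_{-n}-j_{-n}-\dots-j_{-1}$. The same reasoning shows that nothing
contributes. Hence $zP'(z)=\langle\beta_0\rangle>0$, which implies \eqref{3.1}.

The function $P$ is rational, nonconstant, and bounded on $(0,\infty)$.
Therefore it is not a polynomial, and it has a pole $z_0\in\C$. Since
$P(z)Z_I(z|\zeta)$ is a polynomial for each $\zeta$, we have
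$Z_I(z_0|\zeta)=0$.
\end{proof}

\begin{Example}\label{ex3.3}
Consider the Ising interaction, with $U(\{x,y\})=-K\ne0$ for nearest neighbors.
For $d\ge2$, the particles on an adjacent line multiply $w_I(\xi|\emptyset)$ by
a constant times $\prod_{x\in A}e^{K\xi_x}$, where $A\subset I$ is arbitrary.
These products span all functions of $\xi$. So some linear combination of the
partition functions equals $1$, and there is no common zero. For $d=1$ there is
none either, since the transfer matrix is invertible for $z\ne0$. In particular,
the one dimensional operators of \cite{KLS,Na} need not be admissible.
\end{Example}

\section{One dimensional building blocks}\label{se4}

It is easier to solve \eqref{2.3} when jumps of any length along the line are
allowed. We first show that long jumps can be replaced by nearest neighbor
jumps, and then construct the long jumps that we need.

\subsection{Reduction to nearest neighbor jumps}\label{sse4.1}

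\begin{Lemma}\label{le4.1}
To each coefficient $b$ of the jump from $x$ to $y$ one can assign, linearly in
$b$, coefficients $b^{(u)}$ of the jumps from $u$ to $u+1$, $x\le u<y$, with the
following properties.
\begin{itemize}
\item[(i)] $j_{x,y}[b]=\sum_{u=x}^{y-1}j_{u,u+1}[b^{(u)}]$.
\item[(ii)] $\|b^{(u)}\|\le(2\Gamma)^6(y-x+1)^2\|b\|$. The function $b^{(u)}$
depends only on the sites on which $b$ depends and on the sites within distance
$r$ of $[x,y]$.
\item[(iii)] $\nu(b^{(u)})=\nu(b)$ for every Gibbs measure $\nu$.
\item[(iv)] If $b\ge0$, then $b^{(u)}\ge0$. If
$b\ge\epsilon\,\eta_x(1-\eta_y)$ with $\epsilon>0$, then
$b^{(x)}\ge\Gamma^{-2}\epsilon\,\eta_x(1-\eta_{x+1})$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $\eta$ with $\eta_x=1$ and $\eta_y=0$ we define a path from $\eta$ to
$\eta^{x,y}$. If $\eta_{x+1}=0$, first move the particle at $x$ to $x+1$ and put
$x'=x+1$. Otherwise put $x'=x$. If $x'=y$, the path is complete. If not, let
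$x'=p_1<\dots<p_k$ be the occupied sites of $[x',y)$, and put $p_{k+1}=y$. Walk
the particle at $p_k$ to $p_{k+1}$, then the one at $p_{k-1}$ to $p_k$, and so
on down to $p_1$. Every bond of $[x,y]$ is crossed exactly once, from left to
right. Let $T_u\eta$ be the configuration just before the bond $(u,u+1)$ is
crossed, and define
$$
b^{(u)}(\eta')=\sum_{\eta:\,T_u\eta=\eta'}\frac{W(\eta)}{W(\eta')}\,b(\eta).
$$

We have sent the amount $W(\eta)b(\eta)$ along the path instead of directly.
This leaves the divergence unchanged, which proves (i). The configurations
$\eta$ and $T_u\eta$ agree outside a set $\{x,x+1,u,y,p,p'\}$ with
$p,p'\in[x,y]$. Hence the sum has at most $2^6(y-x+1)^2$ terms and the ratios
are at most $\Gamma^6$, which proves (ii). Property (iii) follows by
conditioning on the sites outside $[x,y]$, since $T_u$ preserves the number of
particles in $[x,y]$.

The first part of (iv) is clear. For the second, let $\eta'_x=1$ and
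$\eta'_{x+1}=0$. If $\eta'_y=0$, then $T_x\eta'=\eta'$. If $\eta'_y=1$, let
$\eta=(\eta')^{x+1,y}$. The path of $\eta$ ends with the jump from $x$ to $x+1$,
and $T_x\eta=\eta'$. In both cases $b^{(x)}(\eta')\ge\Gamma^{-2}\epsilon$.
\end{proof}

Suppose now that we have an integer $L\ge1$, a function $g$, and a family of
jumps from $x_\alpha$ to $y_\alpha$, $0\le x_\alpha<y_\alpha$, with coefficients
$b_\alpha$, such that
\begin{equation}\label{4.1}
g-\tau_Lg=\sum_\alpha j_{x_\alpha,y_\alpha}[b_\alpha].
\end{equation}
We assume one of the following.
\begin{itemize}
\item[(F)] The family is finite, and $g$ and all $b_\alpha$ are local.
\item[(E)] The function $g$ is exponentially local, each $b_\alpha$ depends only
on the sites within distance $r$ of $[0,y_\alpha]$, and
$\sum_\alpha\|b_\alpha\|e^{cy_\alpha}<\infty$ for some $c>0$.
\end{itemize}
For $a,u\in\Z$ put
$$
\beta^a_u=\sum_{\alpha:\ x_\alpha\le u-a<y_\alpha}\tau_ab_\alpha^{(u-a)},
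\qquad J^a_u=j_{u,u+1}[\beta^a_u].
$$
Both vanish for $u<a$.

\begin{Proposition}\label{pr4.2}
The functions
\begin{equation}\label{4.2}
\beta_u=\frac1L\sum_{a\le u}\beta^a_u,\qquad
h_u=\frac1L\Bigl(\sum_{i=0}^{L-1}\tau_{u+i}g+\sum_{a<u\le v}J^a_v\Bigr)
\end{equation}
are the translates of $\beta_0$ and $h_0$, and they satisfy \eqref{2.3}. They
are local in case \textup{(F)} and exponentially local in case \textup{(E)}.
\end{Proposition}

\begin{proof}
Translation covariance is clear. Convergence and locality follow from Lemma
\ref{le4.1}(ii), because the jump $\alpha$ contributes at most $y_\alpha^2$
terms to each of the sums. By \eqref{4.1} and Lemma \ref{le4.1}(i),
$\tau_ug-\tau_{u+L}g=\sum_{v\ge u}J^u_v$. Therefore
$$
L(h_u-h_{u+1})=\sum_{v\ge u}J^u_v+\sum_{a<u}J^a_u-\sum_{v>u}J^u_v
=\sum_{a\le u}J^a_u=Lj_u .\qedhere
$$
\end{proof}

\subsection{Free blocks}\label{sse4.2}

Fix an integer $m\ge1$, a polynomial $\Pi(z)=\sum_{N=0}^m\Pi_Nz^N$ with all
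$\Pi_N>0$, and a strictly increasing function $f$ on $\{0,\dots,m\}$. Put
\begin{equation}\label{4.3}
P(z)=\frac1{\Pi(z)}\sum_{N=0}^mf(N)\Pi_Nz^N .
\end{equation}
Let $L=m+r$, and consider the blocks $B_k=[kL,kL+m-1]$ of the line. Distinct
blocks are at distance greater than $r$. Hence they are conditionally
independent, given the sites outside them.

Give a subset $\xi$ of a block the reference weight
$\mu(\xi)=\epsilon\,\Pi_{|\xi|}/\binom m{|\xi|}$, where $\epsilon>0$ is so small
that $\mu\le\Gamma^{-m}$. Define
$$
N_k=|\eta\cap B_k|,\qquad f_k=f(N_k),\qquad
\theta_k=\frac{\mu(\eta\cap B_k)}{w_{B_k}(\eta\cap B_k\,|\,\eta\setminus B_k)} .
$$
The function $\theta_k$ is local and does not depend on the other blocks. It
satisfies $\delta\le\theta_k\le1$ with $\delta=\Gamma^{-m}\min\mu>0$. One may
think of $\theta_k$ as the probability that $B_k$ is declared free. A free block
has the weight $\mu$ regardless of its surroundings, and in particular
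\begin{equation}\label{4.4}
\langle\theta_kf_k\rangle_{B_k}^\zeta
=\frac{\epsilon P(z)\Pi(z)}{Z_{B_k}(z|\zeta)}
=P(z)\,\langle\theta_k\rangle_{B_k}^\zeta .
\end{equation}
For $k\ge1$ put
$$
\bar\theta_k=\prod_{0<i<k}(1-\theta_i),\qquad
t_k=\theta_0\,\bar\theta_k\,\theta_k .
$$
In the same language, $t_k$ is the probability that $B_0$ and $B_k$ are
consecutive free blocks. We have
\begin{equation}\label{4.5}
0\le\bar\theta_k\le(1-\delta)^{k-1},\qquad
\sum_{k=1}^{n-1}\bar\theta_k\theta_k+\bar\theta_n=1 .
\end{equation}

Between two free blocks the compatibility conditions have an explicit solution
with nonnegative coefficients.

\begin{Lemma}\label{le4.3}
There are numbers $\rho(N,N')>0$, for $1\le N\le m$ and $0\le N'<m$, such that
for every $k\ge1$
$$
t_k(f_0-f_k)=\sum_{x\in B_0}\sum_{y\in B_k}
j_{x,y}\bigl[t_k\,\rho(N_0,N_k)\,\eta_x(1-\eta_y)\bigr].
$$
\end{Lemma}

\begin{proof}
Put
$$
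\Sigma(N,N')=\sum_{i\ge N}\Pi_i\Pi_{N+N'-i}\bigl(f(i)-f(N+N'-i)\bigr),
$$
where terms with an index outside $[0,m]$ are omitted. For $0\le N,N'\le m$,
\begin{equation}\label{4.6}
\Sigma(N,N')-\Sigma(N+1,N'-1)=\Pi_N\Pi_{N'}\bigl(f(N)-f(N')\bigr).
\end{equation}
The summand changes sign under $i\mapsto N+N'-i$, so $\Sigma(N,N')=0$ if $N=0$
or $N'=m$. The sum $\Sigma(N+1,N'-1)$ is empty if $N=m$ or $N'=0$. Now let
$N\ge1$ and $N'<m$. The terms with $N\le i\le N'$ cancel. The remaining terms
are positive, and the one with $i=\max(N,N'+1)$ is present. Hence
$\Sigma(N,N')>0$, and we define
$$
\rho(N,N')=\frac{\Sigma(N,N')}{N(m-N')\,\Pi_N\Pi_{N'}} .
$$

The product $Wt_k$ equals $\mu(\eta\cap B_0)\mu(\eta\cap B_k)$ times a factor
that does not depend on these two blocks. We omit that factor. At a
configuration with $(N_0,N_k)=(N,N')$ there are $N(m-N')$ outgoing jumps, with
total flow
$$
\epsilon^2\,\Sigma(N,N')\Big/\binom mN\binom m{N'} .
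$$
There are $(m-N)N'$ incoming jumps. Using $(N+1)\binom m{N+1}=(m-N)\binom mN$
and $(m-N'+1)\binom m{N'-1}=N'\binom m{N'}$, we find that their total flow is
the same expression with $\Sigma(N+1,N'-1)$ in place of $\Sigma(N,N')$. By
\eqref{4.6} the divergence is $\mu(\eta\cap B_0)\mu(\eta\cap B_k)(f_0-f_k)$, as
required.
\end{proof}

\section{Arbitrary interactions: exponentially local rates}\label{se5}

We now take for $g$ the expected value of $f$ on the first free block.

\begin{Theorem}\label{th5.1}
For every $d\ge1$ and every interaction there is a self-adjoint operator
\eqref{1.1} with positive, exponentially local rates that satisfies \eqref{1.3}
with exponentially local $h_{i,0}$. Every Gibbs measure $\nu$ at fugacity $z$
satisfies
\begin{equation}\label{5.1}
\nu(h_{i,x})=\frac z{1+z},\qquad \nu(\beta_{i,x})=\frac z{(1+z)^2}.
\end{equation}
\end{Theorem}

\begin{proof}
Fix a direction. In Section \ref{sse4.2} take $m=1$, $\Pi=1+z$ and $f(N)=N$.
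Then $P$ equals $p=z/(1+z)$ and $\rho(1,0)=1$. Put
$$
g=\sum_{k\ge0}\theta_kf_k\prod_{0\le i<k}(1-\theta_i).
$$
We have $g=\theta_0f_0+(1-\theta_0)\tau_Lg$ and
$\tau_Lg=\sum_{k\ge1}\bar\theta_k\theta_kf_k$. By \eqref{4.5} and Lemma
\ref{le4.3},
$$
g-\tau_Lg=\sum_{k\ge1}t_k(f_0-f_k)=\sum_{k\ge1}j_{0,kL}[b_k],
\qquad b_k=t_k\,\eta_0(1-\eta_{kL}).
$$
Condition (E) holds by \eqref{4.5}, so Proposition \ref{pr4.2} gives a gradient
operator. All $b_k$ are nonnegative and $b_1\ge\delta^2\eta_0(1-\eta_L)$. By
Lemma \ref{le4.1}(iv) the rates are positive.

By \eqref{4.4}, every translate of $g$ has mean $p$ under $\nu$. The currents
$J^a_v$ have mean zero by \eqref{2.2}. This gives the first formula in
\eqref{5.1}. For the second, apply \eqref{4.4} to both ends of a jump to get
$\nu(\tau_ab_k)=p(1-p)\nu(\tau_at_k)$. By Lemma \ref{le4.1}(iii),
$$
\nu(\beta_u)=\frac{p(1-p)}L\sum_{(a,k):\ a\le u<a+kL}\nu(\tau_at_k).
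$$
When $a$ is restricted to one residue class modulo $L$, the sum of the functions
$\tau_at_k$ is the product of two telescoping series, one on each side of the
bond $(u,u+1)$. Each series equals $1$, as in \eqref{4.5}. Hence
$\nu(\beta_u)=p(1-p)$.
\end{proof}

Exponentially local rates define a Feller process, and the local functions form
a core for its generator \cite[Chapter I]{Li}. The link between the gradient
condition and driven systems, which goes back to \cite{KLS}, takes the following
form here.

\begin{Corollary}\label{co5.2}
In the operator of Theorem \ref{th5.1}, multiply the rates of the jumps in the
directions $\pm e_i$ by arbitrary constants $\lambda_i^\pm\ge0$. Every Gibbs
measure at fugacity $z$ is invariant for the resulting process, and it carries
the mean current $(\lambda_i^+-\lambda_i^-)z/(1+z)^2$ across each bond of
direction $e_i$.
\end{Corollary}

\begin{proof}
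Let $\varphi$ be local. By \eqref{2.2} and self-adjointness, the bonds of one
line contribute
$$
-(\lambda^+-\lambda^-)\sum_u\nu(\varphi j_u)
=-(\lambda^+-\lambda^-)\,\nu\bigl(\varphi(h_{-n}-h_n)\bigr)
$$
to the mean of the generator applied to $\varphi$, for all large $n$. Insert
\eqref{4.2}. By \eqref{2.2}, $\nu(\varphi J^a_v)=0$ unless $\varphi$ depends on
$\eta_v$ or $\eta_{v+1}$, and the remaining terms of this kind have a sum that
is exponentially small in $n$. In the series for a translate of $g$, formula
\eqref{4.4} applies to every block on which $\varphi$ does not depend. The other
blocks again contribute an exponentially small amount. Hence
$\nu(\varphi h_{\pm n})\to p\,\nu(\varphi)$, and the contribution of the line is
zero. The value of the current follows from \eqref{5.1}.
\end{proof}

\section{Interactions with a common zero: rates of finite range}\label{se6}

\subsection{The criterion}\label{sse6.1}

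The series for $g$ is infinite because the first free block may be arbitrarily
far away. A common factor of the partition functions allows us to stop it.

\begin{Theorem}\label{th6.1}
For an interaction on $\Z^d$ and a coordinate direction $e$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] There is a self-adjoint operator that is admissible in the direction
$e$ and has positive rates.
\item[(ii)] For some segment $I$ of direction $e$, the polynomials
$Z_I(\,\cdot\,|\zeta)$, for all $\zeta$, have a common complex zero.
\end{itemize}
If $-1$ is a common zero, the operator can be chosen with $P(z)=z/(1+z)$.
\end{Theorem}

We first adapt the free blocks to the common zero.

\begin{Lemma}\label{le6.2}
If \textup{(ii)} holds, then $m$, $\Pi$ and $f$ in Section \ref{sse4.2} can be
chosen so that $P(z)Z_{B_0}(z|\zeta)$ is a polynomial of degree at most $m$ for
every $\zeta$.
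\end{Lemma}

\begin{proof}
If $-1$ is a common zero, take $m=|I|$, $\Pi=(1+z)^m$ and $f(N)=N/m$. Then
$P=z/(1+z)$.

In general, the common zero lies outside $[0,\infty)$. Let $\pi$ be its monic
minimal polynomial over $\R$, which is positive on $[0,\infty)$. A segment of
length $m\ge k(|I|+r)$ contains $k$ translates of $I$ at mutual distances
greater than $r$. Summing first over these translates shows that $\pi^k$ divides
all partition functions of the segment.

Use the variable $p=z/(1+z)\in[0,1]$. The function
$\tilde\pi(p)=(1-p)^{\deg\pi}\pi(z)$ is a polynomial in $p$ of degree at most
$\deg\pi$, and it is positive on $[0,1]$. Choose a polynomial $G(v)$ close to
$1/v$ in the $C^1$ norm on a compact interval of $(0,\infty)$ containing the
values of $1/\tilde\pi$. Then
$$
P=\frac p{\tilde\pi}\,G\Bigl(\frac1{\tilde\pi}\Bigr)
$$
is close to $p$ in $C^1[0,1]$, so we may assume that $dP/dp>0$ on $[0,1]$. With
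$k=1+\deg G$ and $q=k\deg\pi$, we have $P=A(z)/\pi(z)^k$ for a polynomial $A$ of
degree at most $q$.

For large $m$, define $\Pi$ and $f$ by
$$
\Pi(z)=\pi(z)^k(1+z)^{m-q},\qquad
\sum_Nf(N)\Pi_Nz^N=A(z)(1+z)^{m-q}.
$$
Then \eqref{4.3} holds. It remains to check that $\Pi_N>0$ and that $f$ is
strictly increasing, for which we use P\'olya's argument \cite{Po}. If
$V(z)=\sum_{i\le q}V_iz^i$, the coefficient of $z^N$ in $V(z)(1+z)^{m-q}$ is
$$
\binom mN\sum_{i=0}^qV_i\,
\frac{N^{\underline i}\,(m-N)^{\underline{q-i}}}{m^{\underline q}},
$$
where underlined exponents denote falling factorials. The last sum is a
polynomial in $p=N/m$ of degree at most $q$. As $m\to\infty$ it converges
coefficientwise to $\sum_iV_ip^i(1-p)^{q-i}$. For $V=\pi^k$ the limit is
$\tilde\pi^k$, so $\Pi_N>0$ for all $0\le N\le m$ when $m$ is large. Taking also
$V=A$, we get $f(N)=P_m(N/m)$, where $P_m\to P$ in $C^1[0,1]$ as functions of
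$p$. Hence $f$ is strictly increasing when $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th6.1}]
The implication from (i) to (ii) is Theorem \ref{th3.2}. Assume (ii), and choose
the blocks by Lemma \ref{le6.2}. Define
$$
\kappa_k(\eta)=
\frac{[z^{N_k}]\ P(z)Z_{B_k}(z|\eta\setminus B_k)}
{[z^{N_k}]\ Z_{B_k}(z|\eta\setminus B_k)},
$$
where $[z^N]$ extracts a coefficient. The denominator is positive. The function
$\kappa_k$ is local, it does not depend on the other blocks, and by Lemma
\ref{le6.2}
\begin{equation}\label{6.1}
\langle\kappa_k\rangle_{B_k}^\zeta=P(z)\qquad\text{for all }\zeta .
\end{equation}

For $n\ge2$ we use the local function
$$
g=\sum_{k=0}^{n-1}\theta_kf_k\prod_{0\le i<k}(1-\theta_i)
+\kappa_n\prod_{0\le i<n}(1-\theta_i).
$$
With $\hat g=\sum_{k=1}^{n-1}\bar\theta_k\theta_kf_k+\bar\theta_n\kappa_n$ we
have
$$
g=\hat g+\theta_0(f_0-\hat g),\qquad
\tau_Lg=\hat g+\bar\theta_n
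\bigl(\theta_nf_n+(1-\theta_n)\kappa_{n+1}-\kappa_n\bigr).
$$
Subtracting and using \eqref{4.5}, we obtain
\begin{equation}\label{6.2}
g-\tau_Lg=\sum_{k=1}^{n-1}t_k(f_0-f_k)+\bar\theta_nR,
\end{equation}
where
$$
R=\theta_0(f_0-\kappa_n)+\kappa_n-\theta_nf_n-(1-\theta_n)\kappa_{n+1}.
$$

The terms of the sum in \eqref{6.2} are currents of jumps with nonnegative
coefficients, by Lemma \ref{le4.3}. For the remainder, let
$\La=B_0\cup B_n\cup B_{n+1}$. These three blocks are conditionally independent,
and \eqref{4.4} and \eqref{6.1} give
$$
\langle R\rangle_\La^\zeta
=\langle\theta_0\rangle(P-P)+P-P\langle\theta_n\rangle
-(1-\langle\theta_n\rangle)P=0 .
$$
The factor $\bar\theta_n$ does not depend on the sites of $\La$. So
$\bar\theta_nR$ satisfies the compatibility conditions \eqref{2.5}. By
Proposition \ref{pr2.2} it is a sum of currents of at most $(3m)^2$ jumps inside
$\La$, whose coefficients are local and bounded by $C(1-\delta)^{n-1}$. Here and
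below $C$ does not depend on $n$.

Thus \eqref{6.2} has the form \eqref{4.1} with condition (F), and Proposition
\ref{pr4.2} gives local $\beta_0$ and $h_0$ that satisfy \eqref{2.3}. We check
positivity. The jumps from Lemma \ref{le4.3} contribute a nonnegative amount to
$\beta_0$. The jump from $0$ to $L$ alone contributes at least
$$
L^{-1}\Gamma^{-2}\delta^2\,(\min\rho)\,\eta_0(1-\eta_1),
$$
by Lemma \ref{le4.1}(iv), and this bound does not depend on $n$. The jumps
coming from the remainder have length at most $(n+2)L$. By Lemma
\ref{le4.1}(ii), their total contribution to $\beta_0$ is at most
$Cn^3(1-\delta)^{n-1}$ in absolute value. Hence the rates are positive for large
$n$.

Finally, take a long segment with any boundary condition. By \eqref{4.4} and
\eqref{6.1}, each translate of $g$ occurring in $h_0$ has the average $P(z)$. By
\eqref{2.2}, each $J^a_v$ occurring in $h_0$ has the average zero. So the
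operator is admissible, with the function $P$ of Lemma \ref{le6.2}.
\end{proof}

\subsection{Marked interactions}\label{sse6.2}

To apply the theorem we need interactions with a common zero in every direction.
We look for the zero at $z=-1$. A function that does not depend on some site of
$I$ has alternating sum zero over $I$, so it is enough to write $W$ as a sum of
such functions.

Let $s(x)=x_1+\dots+x_d$ modulo $5$, and let $\Q=[-6,6]^d\cap\Z^d$. We say that
$\eta$ has a \emph{marker} at $u$ if, for all $x\in u+\Q$,
\begin{equation}\label{6.3}
\eta_x=1\quad\text{when }s(x-u)=1,\qquad
\eta_x=0\quad\text{when }s(x-u)\in\{2,3\}.
\end{equation}
Let $\chi_u$ be the indicator of this event. It does not depend on the sites
with $s(x-u)\in\{0,4\}$.

\begin{Lemma}\label{le6.3}
Suppose that $s(u)\ne s(v)$, and that $u+\Q$ and $v+\Q$ share five consecutive
sites of a line in a coordinate direction. Then the conditions \eqref{6.3} for
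$u$ and for $v$ prescribe different values at one of these sites.
\end{Lemma}

\begin{proof}
After exchanging $u$ and $v$ if necessary, $s(u-v)\in\{1,2\}$. One of the five
sites has $s(x-u)=1$, and then $s(x-v)\in\{2,3\}$.
\end{proof}

Call a function \emph{marked} if it has the form
$$
\psi\bigl((\eta_u)_{u\in S}\bigr)\prod_{u\in S}\chi_u
$$
for a nonempty finite set $S$ and an arbitrary function $\psi$. Marked functions
are local and vanish on the empty configuration. If $H$ is the sum of all
translates of finitely many marked functions, then expanding them in monomials
shows that $H$ comes from an interaction. We call such an interaction marked.

\begin{Proposition}\label{pr6.4}
For a marked interaction, $Z_I(-1|\zeta)=0$ for every segment $I$ of $17$ sites
in a coordinate direction and every $\zeta$.
\end{Proposition}

\begin{proof}
Products of marked functions are marked, and $e^{-\phi}-1$ is marked if $\phi$
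is. Hence, as a function of the sites of $I$, the weight is proportional to $1$
plus a finite sum of marked functions. It suffices to show that a marked
function that is not identically zero is independent of some site of $I$. It
depends only on the sites of
$$
F=\bigcup_{u\in S}\{x\in u+\Q:\ s(x-u)\ne4\},
$$
and the conditions \eqref{6.3} for $u\in S$ are mutually consistent.

Suppose that $I\subset F$. The midpoint of $I$ lies in $u+\Q$ for some $u\in S$.
The line through $I$ meets $u+\Q$ in $13$ sites, and one of the central five,
say $y$, has $s(y-u)=4$. It is at distance at most $8$ from the midpoint, so
$y\in I\subset F$. Therefore $y\in v+\Q$ for some $v\in S$ with $s(v)\ne s(u)$.
On this line, $u+\Q$ contains four sites on each side of $y$, and $v+\Q$
contains four sites on at least one side. This contradicts Lemma \ref{le6.3}.
\end{proof}

\begin{Corollary}\label{co6.5}
Every marked interaction on $\Z^d$ has a self-adjoint operator \eqref{1.1} with
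positive local rates that satisfies \eqref{1.3} with local $h_{i,0}$. Formulas
\eqref{5.1} and the conclusion of Corollary \ref{co5.2} hold for this operator.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{th6.1} in each direction, and use \eqref{3.1}. In the proof
of Corollary \ref{co5.2}, admissibility gives
$\nu(\varphi h_{\pm n})=P(z)\nu(\varphi)$ for large $n$ directly.
\end{proof}

\subsection{A model with a phase transition}\label{sse6.3}

For $K_1,K_2>0$ consider the marked interaction
\begin{equation}\label{6.4}
H=-K_1\sum_u\chi_u-K_2\sum_{\{u,v\}:\ 0<|u-v|\le49}
\chi_u\chi_v\,\mathbf 1_{\{\eta_u=\eta_v\}} .
\end{equation}

\begin{Theorem}\label{th6.6}
Let $d\ge2$, and let $K_1$ and $K_2$ be sufficiently large. The interaction
\eqref{6.4} has a reversible gradient dynamics with positive rates of finite
range. It has at least two Gibbs measures at fugacity $1$, and none of its Gibbs
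measures is a product measure.
\end{Theorem}

\begin{proof}
The first statement is Corollary \ref{co6.5}. For the second, put $z=1$ and
divide $\Z^d$ into the cells $25w+[-12,12]^d$, $w\in\Z^d$. Call $25w+\Q$ the
core of the cell. Let $\La$ be a cube made of cells, including the cell of the
origin. Consider the boundary conditions
$$
\zeta^+=\{x\notin\La:\ s(x)\in\{0,1\}\},\qquad
\zeta^-=\{x\notin\La:\ s(x)=1\}.
$$
Call a cell good if there is a marker at one of its sites. All cells outside
$\La$ are good. If there is a marker at $u\notin\La$, then $u+\Q$ contains five
consecutive sites outside $\La$, and Lemma \ref{le6.3} gives $s(u)=0$. So
$\eta_u=1$ under $\zeta^+$, and $\eta_u=0$ under $\zeta^-$.

Fix a cell in $\La$ and condition on all sites outside its core. This determines
which of the other cells are good. Every term of \eqref{6.4} that depends on the
core is nonpositive and has a factor $\chi_u$ with $u$ in the cell. These terms
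all vanish if the cell is not good, while some configuration of the core makes
their sum at most $-K_1$. Hence the cell is good with conditional probability at
least $1-2^{|\Q|}e^{-K_1}$. It follows that the good cells stochastically
dominate independent site percolation with this parameter.

Let $M$ be the set of sites that carry markers. Changing $\eta_u$ at a site
$u\in M$ does not change $M$. Indeed, if $\chi_v$ depends on $\eta_u$, then
$s(v)\ne s(u)$ and $u\in v+\Q$. By Lemma \ref{le6.3}, the condition for $v$
fails at a site prescribed by the marker at $u$. That site is different from
$u$, so $\chi_v=0$ both before and after the change.

Now condition on $M$ and on the sites outside $M\cap\La$. The spins
$\sigma_u=2\eta_u-1$, $u\in M\cap\La$, form a ferromagnetic Ising model without
external field, with boundary spins $\pm1$. Its edges are the pairs of $M$ at
distance at most $49$. We use two standard facts \cite[Chapters 1 and 3]{Gr}.
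First, $\pm\langle\sigma_u\rangle$ is the probability that $u$ is connected to
the boundary in the random cluster model with parameters $p_0=1-e^{-K_2}$ and
$2$. Second, this model dominates independent bond percolation with parameter
$p_0/(2-p_0)$.

Choose one marker in each good cell. The markers chosen in adjacent cells are
joined by an edge. Therefore the local function
$\phi=\sum_{|u|\le12}\chi_u\sigma_u$ satisfies
$$
\pm\langle\phi\rangle_\La^{\zeta^\pm}\ge\vartheta,
$$
where $\vartheta$ is the probability that the origin lies in an infinite cluster
of independent site--bond percolation on $\Z^d$, with parameters
$1-2^{|\Q|}e^{-K_1}$ and $p_0/(2-p_0)$. For $d\ge2$ and large $K_1,K_2$ we have
$\vartheta>0$. Subsequential limits as $\La\uparrow\Z^d$ give two different
Gibbs measures.

Finally, a Gibbs measure has full support. If it were a product measure, the
continuous function $W(\eta\cup\{0\})/W(\eta\setminus\{0\})$ would be constant.
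The Gibbs measure at every fugacity would then be unique, which is not the case.
\end{proof}

\subsection{Summary}\label{sse6.4}

For every $d\ge2$ we have obtained reversible gradient lattice gases with
positive nearest neighbor rates in the following cases:
\begin{itemize}
\item[(i)] every interaction of finite range, with exponentially local rates;
\item[(ii)] every interaction whose segment partition functions have a common
zero in each direction, with rates of finite range;
\item[(iii)] in particular all marked interactions, among them the model
\eqref{6.4} with its phase transition.
\end{itemize}
In cases (i) and (iii) the mobility is $z/(1+z)^2$ in every Gibbs state, so it
is the same in coexisting phases. The condition in (ii) is necessary and
sufficient for the existence of an admissible operator with positive rates. We
have not classified the gradient operators of finite range that are not
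admissible. Example \ref{ex3.3} shows that such operators exist for $d=1$.

\begin{thebibliography}{99}

\bibitem{BFG} L.~Bertini, A.~Faggionato and D.~Gabrielli,
Large deviation principles for nongradient weakly asymmetric stochastic lattice
gases, \emph{Ann. Appl. Probab.} \textbf{23} (2013), 1--65.

\bibitem{DC} L.~De Carlo,
Microscopic and macroscopic perspectives on stationary nonequilibrium states,
arXiv:1906.05763.

\bibitem{DG} L.~De Carlo and D.~Gabrielli,
Gibbsian stationary non-equilibrium states,
\emph{J. Stat. Phys.} \textbf{168} (2017), 1191--1222.

\bibitem{Gr} G.~Grimmett,
\emph{The Random-Cluster Model}, Springer, Berlin, 2006.

\bibitem{IX} P.~Iliev and Y.~Xu,
Discrete orthogonal polynomials and difference equations of several variables,
\emph{Adv. Math.} \textbf{212} (2007), 1--36.

\bibitem{KLS} S.~Katz, J.~L.~Lebowitz and H.~Spohn,
Nonequilibrium steady states of stochastic lattice gas models of fast ionic
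conductors, \emph{J. Stat. Phys.} \textbf{34} (1984), 497--537.

\bibitem{KL} C.~Kipnis and C.~Landim,
\emph{Scaling Limits of Interacting Particle Systems}, Springer, Berlin, 1999.

\bibitem{LT} B.~Laslier and F.~L.~Toninelli,
Hydrodynamic limit equation for a lozenge tiling Glauber dynamics,
\emph{Ann. Henri Poincar\'e} \textbf{18} (2017), 2007--2043.

\bibitem{Li} T.~M.~Liggett,
\emph{Interacting Particle Systems}, Springer, New York, 1985.

\bibitem{Na} Y.~Nagahata,
The gradient condition for one-dimensional symmetric exclusion processes,
\emph{J. Stat. Phys.} \textbf{91} (1998), 587--602.

\bibitem{Nu} E.~Nummelin,
A splitting technique for Harris recurrent Markov chains,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{43} (1978), 309--318.

\bibitem{Po} G.~P\'olya,
\"Uber positive Darstellung von Polynomen,
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} \textbf{73} (1928), 141--145.

\bibitem{Re} F.~Rezakhanlou,
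Hydrodynamic limit for a system with finite range interactions,
\emph{Comm. Math. Phys.} \textbf{129} (1990), 445--480.

\bibitem{Sa} M.~Sasada,
On the Green--Kubo formula and the gradient condition on currents,
\emph{Ann. Appl. Probab.} \textbf{28} (2018), 2727--2739.

\bibitem{Sp} H.~Spohn,
\emph{Large Scale Dynamics of Interacting Particles}, Springer, Berlin, 1991.

\bibitem{VY} S.~R.~S.~Varadhan and H.-T.~Yau,
Diffusive limit of lattice gas with mixing conditions,
\emph{Asian J. Math.} \textbf{1} (1997), 623--678.

\end{thebibliography}

\end{document}
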